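\documentclass{article}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cut}[1]{\|#1\|_{\infty\to1}}

\begin{document}

\begin{center}
{\bf\Large The Limits of Adaptive Community Estimation\\[3pt] in the Weighted Stochastic Block Model}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
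In a weighted stochastic block model on $n$ nodes, each edge weight is drawn from an unknown distribution determined by the communities of its endpoints. Xu, Jog and Loh showed that, for a homogeneous model with smooth densities, an algorithm based on discretization matches the misclustering rate of an oracle that knows the distributions. We treat heterogeneous models with arbitrary distributions and determine how fine a discretization can be afforded. If the discretized network has $L$ labels and Chernoff--Hellinger divergence $D\to\infty$, its oracle rate $\exp(-(1-o(1))D)$ is attainable whenever $L=o(nD)$, and this condition is sharp. The rate is attainable in polynomial time when $L=o(D^2)$ and $L\le n^2/\log^4n$. Earlier guarantees required $L=o(D)$ and a bound on likelihood ratios. As a consequence, adaptation to unknown $\alpha$-H\"older densities is free at all signal strengths if and only if $\alpha\ge1/2$.
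\end{abstract}

\section{Introduction}

The stochastic block model (SBM) \cite{HLL} is the standard setting for the statistical study of communities in networks. For unweighted networks, the smallest achievable proportion of misclustered nodes is well understood \cite{ZZ,GMZZ,AS}. Many networks, however, record a count, a correlation or a duration for each pair of nodes, and the distributions of these weights are rarely known in advance.

Xu, Jog and Loh \cite{XJL} asked whether this lack of knowledge has a cost. They studied the homogeneous model, which has one distribution within communities and another between them. With $K$ communities of size at least $n/(\beta K)$, they obtained the rate $\exp(-(1-o(1))nI/(\beta K))$, where $I$ is the Renyi divergence of order $\frac12$ between the two distributions. Their algorithm sorts the weights into $L$ bins and clusters the resulting labeled network. Their theorem assumes six regularity conditions on the edge probabilities and densities, and it requires $L\exp(L^{2/r})=o(nI)$ for a constant $r>2$. They left the heterogeneous model as an open problem.

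We show that the discretized network can be clustered at its optimal rate without homogeneity and without any regularity condition. The only requirement is that the number of bins be small compared with the information in the whole network. In the homogeneous model this means $L=o(n^2I)$, and we prove that no weaker condition on $L$ suffices. A polynomial-time algorithm handles $L=o((nI)^2)$. These results also locate the point at which adaptation stops being free. Over H\"older classes of smoothness below $1/2$, it can happen that an oracle recovers the communities exactly while no adaptive estimator is even consistent.

The method has two ingredients. First, we estimate the law of the entire network in Hellinger distance, instead of seeking an initial clustering with few errors. This loss charges each misplaced node according to the damage it can do, and clipped likelihood ratios turn such an estimate into a classifier with the sharp exponent. Second, to compute the estimate efficiently, we separate the communities one scale at a time with a semidefinite program. Its analysis loses no logarithmic factor, so the divergence may grow arbitrarily slowly.

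Section~\ref{sec:model} defines the model. Section~\ref{sec:overview} summarizes the results and compares them with earlier work. Section~\ref{sec:alg} describes the algorithm, Section~\ref{sec:rate} states the theorems, and Section~\ref{sec:sketch} reduces the upper bound to four propositions. Section~\ref{sec:concl} lists open questions. The appendices contain the remaining proofs.

\paragraph{Notation:} We write $[n]=\{1,\dots,n\}$ and $S_K$ for the permutations of $[K]$. Limits are taken as $n\to\infty$ with $K\ge2$ and $\beta\ge1$ fixed and known. Everything else may depend on $n$. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. We identify measures with their densities under a common dominating measure. For a matrix $E$, we put $\cut{E}=\max x^\top Ey$, where $x,y$ range over sign vectors. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$.

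\section{Model and problem formulation}\label{sec:model}

\subsection{Weighted stochastic block model}

Let $\mathcal C(\beta,K)$ be the set of clusterings $\sigma:[n]\to[K]$ all of whose communities have at least $n/(\beta K)$ nodes.

\begin{definition}
Let $\sigma_0\in\mathcal C(\beta,K)$, and let $P=(P_{ab})_{a,b\in[K]}$ be a symmetric array of probability measures on a measurable space $S$. In the \emph{weighted SBM}, the weights $A_{uv}=A_{vu}$, $u<v$, are independent and $A_{uv}\sim P_{\sigma_0(u)\sigma_0(v)}$. The model is \emph{homogeneous} if $P_{ab}$ depends only on whether $a=b$. It is \emph{labeled} if $S=[L]$.
\end{definition}

A missing edge is represented by a point $0\in S$, so both sparse and dense networks are covered. The measures $P_{ab}$ need not be mutually absolutely continuous.

\subsection{Community estimation}

The \emph{misclustering error} of an estimator $\hat\sigma$ is
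\[
l(\hat\sigma,\sigma_0)=\frac1n\min_{\pi\in S_K}d_H(\pi\circ\hat\sigma,\sigma_0),
\]
where $d_H$ is the Hamming distance. Its expectation is the \emph{risk}.

\subsection{Permutation equivariance}\label{sec:equiv}

As in \cite{XJL}, lower bounds are stated for estimators that ignore the names of the nodes. We call a possibly randomized estimator \emph{equivariant} if permuting the nodes of its input permutes the distribution of its output partition in the same way. Any estimator becomes equivariant if the nodes are first permuted at random. Its new risk is an average of its old risks over clusterings with the same community sizes. Thus uniform upper bounds are preserved, and lower bounds for equivariant estimators give minimax lower bounds for all estimators.

\section{Overview of main results}\label{sec:overview}

Let $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. For finite families $F=(F_e)$ and $G=(G_e)$ of probability measures, define
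\[
h^2(F,G)=\sum_eH^2(F_e,G_e),\qquad D_t(F,G)=\sum_e\Big(1-\int F_e^{1-t}G_e^t\Big),
\]
and $\CH(F,G)=\sup_{0<t<1}D_t(F,G)$. The function $t\mapsto D_t$ is concave and nonnegative, and $D_{1/2}=h^2/2$. Hence
\begin{equation}\label{eq:chh}
h^2(F,G)/2\le\CH(F,G)\le h^2(F,G).
\end{equation}
The \emph{profile} of community $a$ is $\mathsf P_a=(P_{a\sigma_0(v)})_{v\in[n]}$. The difficulty of the problem is measured by
\[
D=\min_{a\ne b}\CH(\mathsf P_a,\mathsf P_b)\in[0,n],
\]
which is the Chernoff--Hellinger divergence of Abbe and Sandon \cite{AS} written for general weights. In the homogeneous model, put $I=-2\log\int\sqrt{P_{11}P_{12}}$. Taking $t=1/2$ gives
\begin{equation}\label{eq:hom}
D\ge\frac{2n}{\beta K}(1-e^{-I/2}),
\end{equation}
and the right side is $(1-o(1))nI/(\beta K)$ when $I\to0$. In that case $D\asymp nI$.

\begin{theorem*}[Informal statement]
For an arbitrary labeled SBM with $D\to\infty$ and $L=o(nD)$, the misclustering error $\exp(-(1-o(1))D)$ is achievable without knowledge of $P$. It is achievable in polynomial time if $L=o(D^2)$ and $L\le n^2/\log^4n$.
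\end{theorem*}

\begin{theorem*}[Informal statement]
Suppose $D\to\infty$ and $D=o(n)$. The exponent $D$ cannot be improved even if $P$ is known. If $P$ is unknown, then in the worst case a constant fraction of the exponent is lost when $L\ge cnD$, and consistent estimation is impossible when $L\ge cnD^2$.
\end{theorem*}

\subsection{Relation to previous work}

The closest result is that of Xu, Jog and Loh \cite{XJL}. For homogeneous labeled networks with likelihood ratios bounded by $\rho\ge2$, their Proposition~6.1 requires $L\rho^2\log\rho=o(nI)$. We know of no later adaptive guarantee at the optimal rate that allows more labels. Example~\ref{ex:xjl} shows that our upper bound contains their main theorem.

Yun and Proutiere \cite{YP} and Ariu, Proutiere and Yun \cite{APY} attain the optimal exponent in heterogeneous labeled models with unknown parameters. They keep $L$ fixed and assume bounded likelihood ratios and a separation condition. Avrachenkov, Dreveton and Leskel\"a \cite{ADL} find the optimal rate for homogeneous models on a general space without regularity conditions, using likelihood methods that take the distributions as given. Dreveton, Fernandes and Figueiredo \cite{DFF} study the exact recovery threshold with heterogeneous weights.

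For general unweighted SBMs, optimal rates are obtained by Zhou and Li \cite{ZL} and recently by Zhou \cite{Z26} and Liu, Wang and Yue \cite{LWY}. These papers assume that all edge probabilities have the same order. Within that setting, \cite{ZL,Z26} determine the risk up to a constant factor, which is finer than the first-order exponent considered here. Our polynomial-time result for $L=2$ assumes only that $D\to\infty$.

\paragraph{Related models:} In multi-layer SBMs, Lei and Lin \cite{LL} aggregate layers through debiased squared adjacency matrices, at the cost of a logarithmic factor. Lei, Zhang and Zhu \cite{LZZ} give evidence that the resulting square-root dependence on the number of layers is a computational barrier. Our matrix \eqref{eq:gram} and the condition $L=o(D^2)$ are analogues of these. A loss of exponent caused by a high-dimensional unknown parameter was established for Gaussian mixtures by Ndaoud \cite{Nd}.

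\paragraph{Borrowed techniques:} Clipped likelihood ratios are due to Huber \cite{Hu}. Estimation by robust tests is due to Le Cam and Birg\'e, and our selection rule is that of \cite{Bi}. The use of Grothendieck's inequality follows Gu\'edon and Vershynin \cite{GV}. Leave-one-out refinement and consensus come from Gao et al.\ \cite{GMZZ}, and the reduction of lower bounds to a single node comes from Zhang and Zhou \cite{ZZ}.

\section{Estimation algorithm}\label{sec:alg}

\subsection{Outline of algorithm}

The input is $A$ and a partition $\Pi$ of $S$ into $L$ measurable cells. The algorithm has an \emph{exhaustive} version and an \emph{efficient} version. Put $\kappa=1+L/n$ in the first and $\kappa=\sqrt L$ in the second.

\begin{enumerate}
\item \textbf{Discretization.} Replace each weight by the index of its cell.
\item \textbf{Initialization.} For each node $u$, delete $u$ and form a list of candidate models for the remaining network. The exhaustive version lists all candidates. The efficient version uses the list of Section~\ref{sec:list}. Select a candidate $(\tau_u,\hat P^u)$ by a tournament at level $M_0=2^{10}$.
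\item \textbf{Refinement.} For each $u$, form the templates $T_k=(\hat P^u_{k\tau_u(v)})_{v\ne u}$, $k\in[K]$, and put $\hat\Delta=\min_{k\ne k'}h^2(T_k,T_{k'})$. Run a tournament among the templates on the data $(A_{uv})_{v\ne u}$ at level $\max\{M_0,(\hat\Delta/\kappa)^{1/2}\}$. Let $k_u$ be the index of the winner.
\item \textbf{Consensus.} Let $\hat\sigma(u)$ be the most frequent value of $\tau_1$ on $\{v\ne1,u:\tau_u(v)=k_u\}$.
\end{enumerate}

We now define tournaments, candidates and the list. In doing so we write $n$ for the size of the network to which they are applied.

\subsection{Tournaments and candidates}

Given data $(X_e)$, families $F,G$ and a level $M\ge4$, let $\phi_e$ be the ratio $G_e/F_e$ clipped to $[1/M,M]$, with $0/0=1$. We say that $G$ \emph{beats} $F$ if $\sum_e\log\phi_e(X_e)\ge0$. For $F$ in a finite list, let $\rad(F)$ be the largest value of $h(F,G)$ over members $G$ that beat $F$. The \emph{winner of the tournament} is a minimizer $\hat F$ of $\rad$. Each family beats itself, and of any two families at least one beats the other. Therefore
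\begin{equation}\label{eq:rad}
h(\hat F,F)\le\rad(F)\qquad\text{for every $F$ in the list.}
\end{equation}

To \emph{round} a probability vector $p$ on $[L]$, put $z=\lceil n\sqrt p\,\rceil$ coordinatewise and replace $p$ by $(z_l^2/\|z\|^2)_l$. Since $z/\|z\|$ is the unit vector nearest to $z/n$,
\begin{equation}\label{eq:round}
\big\|z/\|z\|-z/n\big\|\le\|\sqrt p-z/n\|\le\sqrt L/n.
\end{equation}
Let $\mathcal N$ be the finite set of rounded vectors. A \emph{candidate} is a pair $(\tau,\hat P)$, where $\tau\in\mathcal C(4\beta,K)$ and $\hat P$ is a symmetric $K\times K$ array with entries in $\mathcal N$. It enters a tournament on the data $(A_{uv})_{u<v}$ as the family $(\hat P_{\tau(u)\tau(v)})_{u<v}$.

\subsection{The efficient list}\label{sec:list}

A \emph{grouping} $g$ divides a set of nodes into at most $K$ groups, and $g(v)$ denotes the group of $v$. The \emph{histogram} $\hat P_{ss'}$ on a grouped set is the empirical distribution of the labels on those pairs inside the set that join groups $s$ and $s'$. We use two subroutines on disjoint sets of nodes.

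\paragraph{Split.} The input is a grouping $g$ of $U\cup U'\cup W$. Compute the histograms on $W$. For each group $s$, put
\[
m_{vl}=\hat P_{s\,g(v)}(l)+\frac1{n\sqrt L}\qquad(v\in W,\ l\in[L]).
\]
For nodes $u\in U$ and $u'\in U'$ of that group, put
\begin{equation}\label{eq:gram}
\Theta_{uu'}=\sum_{v\in W}\sum_{l=1}^L\frac{(\one\{A_{uv}=l\}-m_{vl})(\one\{A_{u'v}=l\}-m_{vl})}{m_{vl}}.
\end{equation}
\emph{Choose} a power of two $r\in[1,n^2]$. Let $\hat\Gamma$ minimize $\|\Theta-\Gamma\|_F^2$, to within an additive error of $1$, over
\[
\mathcal M_r=\big\{(\ip{x_u}{y_{u'}})_{u,u'}:\ \|x_u\|^2\le r,\ \|y_{u'}\|^2\le r\big\}.
\]
The vectors may have any dimension, so this is a semidefinite program. \emph{Choose} at most $K$ rows of $\hat\Gamma$ as centers, and subdivide the nodes of $U$ in group $s$ according to the nearest center. The output is the resulting grouping of $U$.

\paragraph{Transfer.} The input is a grouping $g$ of $U$ and a set $V$. Compute the histograms on $U$ and the templates $T_s=(\hat P_{s\,g(v)})_{v\in U}$. Assign each $u\in V$ to the group whose template wins the tournament at level $M_0$ on the data $(A_{uv})_{v\in U}$.

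\medskip
To build the list, assign the nodes independently and uniformly to $6K$ batches. Name half of the batches $U_j,U_j',W_j$ for $j\in[K]$, and let $V$ be the union of the other half. \emph{Choose} $j^*<K$, and start with a single group on $U_1\cup U_1'\cup W_1$. For $j=1,\dots,j^*$, apply Split to $(U_j,U_j',W_j)$. Then Transfer the grouping of $U_j$ to $U_{j+1}\cup U'_{j+1}\cup W_{j+1}$ if $j<j^*$, and to $V$ if $j=j^*$. This groups $V$. Repeat with the two halves exchanged to group $V^c$. Finally, \emph{choose} a matching between the groups of the two halves to obtain a clustering $\tau$, and let $\hat P$ consist of the rounded histograms on $V$.

The list contains every candidate $(\tau,\hat P)$ produced by some sequence of choices, together with one arbitrary candidate. Runs that meet an undefined operation or fail to produce a candidate are discarded. A run makes a bounded number of choices, each among polynomially many options. The efficient version therefore runs in time polynomial in $n$ and $L$, with a degree that depends on $K$.

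\section{Optimal misclustering error}\label{sec:rate}

\subsection{Upper bound}

Let $D_\Pi\le D$ be the divergence of the labeled network obtained from the partition $\Pi$.

\begin{theorem}\label{thm:upper}
Let $\sigma_0\in\mathcal C(\beta,K)$, let $P$ be arbitrary, and let $\Pi$ have $L$ cells. Suppose $D_\Pi\to\infty$.
\begin{enumerate}
\item[(a)] If $L=o(nD_\Pi)$, the exhaustive version satisfies
\[\E\,l(\hat\sigma,\sigma_0)\le\exp(-(1-o(1))D_\Pi).\]
\item[(b)] If $L=o(D_\Pi^2)$ and $L\le n^2/\log^4n$, the efficient version satisfies
\[\E\,l(\hat\sigma,\sigma_0)\le\exp(-(1-o(1))D_\Pi)+n^{-\omega(1)}.\]
\end{enumerate}
In both cases, $l(\hat\sigma,\sigma_0)\le\exp(-(1-o(1))D_\Pi)$ with probability tending to one.

Moreover, $D_\Pi=(1-o(1))D$ if there is a symmetric array of probability measures $\tilde P_{ab}$, whose densities under some common measure are constant on each cell, such that
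\begin{equation}\label{eq:approx}
\max_{a,b}H^2(P_{ab},\tilde P_{ab})=o(D/n).
\end{equation}
\end{theorem}

\begin{remark}
The theorem holds along every sequence of parameters. It therefore holds uniformly over any class on which its hypotheses hold uniformly. The term $n^{-\omega(1)}$ may be dropped when $D_\Pi=O(\log n)$. When $\liminf D_\Pi/\log n>1$, recovery is exact with probability tending to one.
\end{remark}

\begin{example}[Smooth homogeneous models]\label{ex:xjl}
Assume conditions A0--A5 of \cite{XJL}, with $I\to0$ and $nI\to\infty$, and let $\Pi$ consist of the bins used there. By \cite[Propositions 6.2 and D.1]{XJL}, the Renyi divergence of the discretized distributions is $(1-o(1))I$, uniformly, as $L\to\infty$. By \eqref{eq:hom}, part (b) gives both conclusions of \cite[Theorem 5.1]{XJL}. It does so for every $L\to\infty$ with $L=o((nI)^2)$ and $L\le n^2/\log^4n$.
\end{example}

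\begin{example}[Sparse networks with arbitrary weights]
Let $(\nu_{ab})$ be a fixed symmetric array of finite Borel measures on $S=\mathbb R^d$, with distinct rows and no mass at $0$. Let
\[
P_{ab}=(1-\rho_n\nu_{ab}(S))\delta_0+\rho_n\nu_{ab},\qquad\rho_n\to0,\quad n\rho_n\to\infty.
\]
Then $D\asymp n\rho_n$. Let $\Pi$ be generated by $\{0\}$ and the dyadic cubes of side $2^{-k}$ in $[-k,k)^d$, where $k\to\infty$ slowly enough that $L\le n\rho_n$. Put $\nu=\sum_{a,b}\nu_{ab}$. By martingale convergence, the cell averages of $d\nu_{ab}/d\nu$ converge to $d\nu_{ab}/d\nu$ in $L^1(\nu)$. This gives \eqref{eq:approx}, so the efficient version attains the exponent $D$. The weights may have atoms, singular parts, different supports and arbitrary tails.
\end{example}

\subsection{Lower bound}

Let $a,b$ attain the minimum that defines $D$. Let $\sigma_1$ be obtained from $\sigma_0$ by moving one node $w$ from community $a$ to community $b$. This changes $D$ by at most $1$. The first bound confirms that $D$ is the oracle exponent. It extends the lower bounds of \cite{ZZ,YP,XJL,ADL}, by the same route, to the generality needed here.

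\begin{theorem}\label{thm:oracle}
If $D\to\infty$ and $D=o(n)$, then every equivariant estimator, even one that knows $P$, satisfies
\[
\max_{i\in\{0,1\}}\E_{\sigma_i,P}\,l(\hat\sigma,\sigma_i)\ge\exp(-(1+o(1))D).
\]
\end{theorem}

The second bound measures the cost of not knowing $P$. Fix a measurable $\psi:[0,1)\to[-1,1]$ with $\int\psi^2>0$, such that $\psi$ and $-\psi$ have the same distribution under Lebesgue measure. For $J\in\mathbb N$ and $\omega\in\{\pm1\}^J$, put $\psi_\omega(x)=\omega_j\psi(Jx-j+1)$ on the interval $[(j-1)/J,j/J)$. For $0<\epsilon\le1/2$, let $P^\omega$ be the homogeneous model with density $1+\epsilon\psi_\omega$ within communities and $1-\epsilon\psi_\omega$ between them.

By the symmetry of $\psi$, the supremum defining $\CH$ is attained at $t=1/2$. All these models therefore share the values
\[
e^{-I/2}=\int_0^1\sqrt{1-\epsilon^2\psi^2},\qquad D=(n_a+n_b)(1-e^{-I/2}),
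\]
where $n_a,n_b$ are the two smallest community sizes.

\begin{theorem}\label{thm:price}
Suppose $\epsilon\to0$, and let
\[
B\ge D\Big(1-e^{-n^2I/(2J)}+\frac nJ\Big).
\]
If $B\to\infty$, then every equivariant estimator satisfies
\[
\max_{\omega}\max_{i\in\{0,1\}}\E_{\sigma_i,P^\omega}\,l(\hat\sigma,\sigma_i)\ge\exp(-(1+o(1))B).
\]
If $B=O(1)$, the left side is bounded away from zero.
\end{theorem}

\subsection{Adaptivity}

\begin{corollary}\label{cor:labels}
Let $\beta>1$, $L_n\ge2$, $d_n\to\infty$ and $d_n=o(n)$. Consider all labeled models with $L_n$ labels, $\sigma_0\in\mathcal C(\beta,K)$ and $D\ge d_n$. The minimax risk over this class equals $\exp(-(1+o(1))d_n)$ if and only if $L_n=o(nd_n)$. It is bounded away from zero if $L_n\ge cnd_n^2$.
\end{corollary}

\begin{proof}
Let $\psi$ equal $1$ and $-1$ on the two halves of $[0,1)$, and let $J=\lfloor L_n/2\rfloor$. The half-interval containing a weight is a sufficient statistic, so the models $P^\omega$ are equivalent to labeled models with at most $L_n$ labels. Take $\sigma_0$ as balanced as possible, and choose $\epsilon$ so that $D=d_n+1$. Both $\sigma_0$ and $\sigma_1$ then give members of the class, and $nI\asymp d_n$.

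If $L_n=o(nd_n)$, apply Theorems \ref{thm:upper}(a) and \ref{thm:oracle} and Section~\ref{sec:equiv}. Along a subsequence with $L_n\ge cnd_n$, Theorem~\ref{thm:price} applies with $B=(1-c')d_n$ for some $c'>0$. If $L_n\ge cnd_n^2$, it applies with $B=O(1)$.
\end{proof}

Fix $0<\alpha\le1$ and $C_H>0$. Let $\mathcal H_\alpha$ consist of all mixtures of $\delta_0$ with a density $p$ on $[0,1]$ that satisfies $|\sqrt{p(x)}-\sqrt{p(y)}|\le C_H|x-y|^\alpha$.

\begin{corollary}\label{cor:holder}
Consider models with $P_{ab}\in\mathcal H_\alpha$ for all $a,b$.
\begin{enumerate}
\item[(i)] If $\alpha\ge1/2$, a single estimator, depending only on $K$ and $\beta$, has risk at most $\exp(-(1-o(1))D)$ whenever $D\to\infty$.
\item[(ii)] If $\alpha<1/2$ and $\beta>1$, there is a class of homogeneous models with $D\asymp n^{(1-2\alpha)/(1+4\alpha)}$ whose minimax risk is bounded away from zero. On this class, an estimator that knows $P$ achieves exact recovery.
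\end{enumerate}
\end{corollary}

\begin{proof}
For (i), use the exhaustive version with the cell $\{0\}$ and $n$ equal subintervals of $(0,1]$. Then $L=n+1=o(nD)$. The average of $p$ over an interval is one of its values there, so averaging has squared Hellinger error at most $C_H^2n^{-2\alpha}=o(D/n)$. Thus \eqref{eq:approx} holds.

For (ii), take $\sigma_0$ as balanced as possible, $\psi(x)=\sin2\pi x$, $J=\lceil n^{3/(1+4\alpha)}\rceil$ and $\epsilon=cJ^{-\alpha}$. Since $|\psi_\omega(x)-\psi_\omega(y)|\le2\pi(J|x-y|)^\alpha$, the densities lie in $\mathcal H_\alpha$ for small $c$. We have $D\asymp nI\asymp nJ^{-2\alpha}$ and $J\asymp nD^2$, so Theorem~\ref{thm:price} applies with $B=O(1)$. An estimator that knows $\omega$ can use the two cells $\{\psi_\omega>0\}$ and $\{\psi_\omega\le0\}$. For these, $D_\Pi\asymp D\gg\log n$, and Theorem~\ref{thm:upper} gives exact recovery.
\end{proof}

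We do not prove that the condition $L=o(D^2)$ is necessary for polynomial time. The next result gives evidence for it, up to logarithmic factors, in the low coordinate degree framework \cite{Ho,Ku}. It concerns testing and parallels \cite{LZZ}.

\begin{proposition}\label{prop:lowdeg}
Let $K=2$. Let $\PP$ be the law of the network under $P^\omega$ when $\omega$ and the clustering are independent and uniformly random. Let $\mathbb Q$ be the law with independent uniform weights. Suppose $f$ is a sum of functions in $L^2(\mathbb Q)$, each depending on at most $k$ weights. If $k(nI)^2=o(J)$, then $(\E_{\PP}f-\E_{\mathbb Q}f)^2\le o(1)\mathrm{Var}_{\mathbb Q}f$.
\end{proposition}

\section{Proof sketch: Recovery algorithm}\label{sec:sketch}

\subsection{Analysis of a labeled network}

In this subsection the network has $L$ labels and divergence $D$, and $\mathbf P=(P_{\sigma_0(u)\sigma_0(v)})_{u<v}$. The first two propositions allow $\sigma_0\in\mathcal C(2\beta,K)$, so that they apply after a node is deleted. Their constants depend only on $K$ and $\beta$.

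\begin{proposition}[Selection]\label{prop:select}
For large $n$, the following holds with probability at least $1-e^{-2n}$. For every nonempty list $\mathcal L$ of candidates, the winner $\hat F$ at level $M_0$ satisfies
\[
h^2(\hat F,\mathbf P)\le C\Big(\min_{F\in\mathcal L}h^2(F,\mathbf P)+n+L\Big).
\]
\end{proposition}

In particular, the list may depend on the data.

\begin{proposition}[Efficient list]\label{prop:list}
Suppose $L=o(D^2)$ and $L\le2n^2/\log^4n$. Then w.o.p.\ the list of Section~\ref{sec:list} contains a candidate $F$ with $h^2(F,\mathbf P)\le Cn\sqrt L$.
\end{proposition}

\begin{proposition}[Refinement]\label{prop:refine}
Suppose $1\le\kappa=o(D)$, and fix $C$. Let $\mathcal G_u$ be the event that the candidate $(\tau_u,\hat P^u)$ is at squared $h$-distance at most $Cn\kappa$ from the restriction of $\mathbf P$ to pairs not containing $u$. Let $\mathcal G=\bigcap_u\mathcal G_u$. Then
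\[
\E[l(\hat\sigma,\sigma_0)\one_{\mathcal G}]\le\exp(-(1-o(1))D).
\]
\end{proposition}

\subsection{Discretization of the divergence}

\begin{proposition}[Continuity]\label{prop:cont}
If $h(F,F')+h(G,G')=o(h(F,G))$, then $\CH(F',G')=(1+o(1))\CH(F,G)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply the first three propositions to the discretized network. Deleting a node lowers the divergence by at most $1$.

In case (a), rounding the true parameters gives a candidate with squared error at most $2L$, by \eqref{eq:round}. Proposition~\ref{prop:select} then gives $\PP(\mathcal G^c)\le ne^{-2(n-1)}\le e^{-D_\Pi}$ for large $n$. In case (b), Propositions \ref{prop:select} and \ref{prop:list} give $\PP(\mathcal G^c)=n^{-\omega(1)}$, since $n+L\le2n\sqrt L$. In both cases $\kappa=o(D_\Pi)$, so Proposition~\ref{prop:refine} yields the risk bounds. The bound in probability follows from Markov's inequality applied to $l(\hat\sigma,\sigma_0)\one_{\mathcal G}$.

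Finally, assume \eqref{eq:approx}, and let $\tilde D$ be the divergence of $\tilde P$. By \eqref{eq:chh} and Proposition~\ref{prop:cont}, $\tilde D=(1+o(1))D$. Discretization leaves the divergences between the profiles of $\tilde P$ unchanged, and it does not increase Hellinger distances. A second use of Proposition~\ref{prop:cont} gives $D_\Pi=(1+o(1))\tilde D$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The oracle exponent of a labeled SBM can be attained adaptively exactly when the number of labels is $o(nD)$. For weighted networks, smoothness is needed only to ensure that this many cells capture the divergence. Three questions remain open.
\begin{enumerate}
\item When $L\asymp nD$, Theorem~\ref{thm:price} shows that part of the exponent is lost. We do not know the exact fraction.
\item Proposition~\ref{prop:lowdeg} treats a restricted class of tests. A comparable statement for estimation would clarify the range $D^2\ll L\ll nD$.
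\item The efficient version relies on enumeration and keeps $K$ fixed. A practical algorithm with the same guarantee, or one that allows $K$ to grow, would be useful.
\end{enumerate}

\appendix

\section{Proofs of Propositions \ref{prop:select}, \ref{prop:refine} and \ref{prop:cont}}

\subsection{Clipped likelihood ratios}

\begin{lemma}\label{lem:test}
For families $Q,F,G$, a level $M\ge4$ and $0<t<1$,
\begin{equation}\label{eq:test}
\sum_e\int(\phi_e^t-1)Q_e\le-D_t(F,G)+4M^{-t}h^2(F,G)+4\sqrt M\,h(F,G)h(Q,F)+Mh^2(Q,F).
\end{equation}
If the data are independent with laws $Q_e$, the probability that $G$ beats $F$ is at most the exponential of the left side.
\end{lemma}

\begin{proof}
Fix $e$, and write $p,f,g,\phi$ for $Q_e,F_e,G_e,\phi_e$. Where $g\ge f/M$, we have $f\phi^t\le f^{1-t}g^t$. Elsewhere $g<f/4$, so $f\phi^t=M^{-t}f\le4M^{-t}(\sqrt f-\sqrt g)^2$. Hence
\[
\int(\phi^t-1)f\le\int f^{1-t}g^t-1+4M^{-t}H^2(f,g).
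\]
Next, $|\phi^t-1|\le|\phi-1|\le M$. Since $\phi$ lies between $1$ and $g/f$, we also have $\sqrt f\,|\phi-1|\le2\sqrt M\,|\sqrt g-\sqrt f|$. Combine these bounds with $|p-f|\le2\sqrt f\,|\sqrt p-\sqrt f|+(\sqrt p-\sqrt f)^2$ to get
\[
\int(\phi^t-1)(p-f)\le4\sqrt M\,H(f,g)H(p,f)+MH^2(p,f).
\]
Summing over $e$ and applying Cauchy--Schwarz gives \eqref{eq:test}. By Markov's inequality, $G$ beats $F$ with probability at most $\prod_e\int\phi_e^tQ_e$. The last claim follows from $x\le e^{x-1}$.
\end{proof}

We use the lemma in two ways. First, take $M=M_0$ and $t=1/2$, and put $C_0=33M_0$. Since $4\sqrt M\,xy\le x^2/8+32My^2$,
\begin{equation}\label{eq:crude}
\PP(G\text{ beats }F)\le\exp\big(-h^2(F,G)/4+C_0h^2(Q,F)\big).
\end{equation}
Second, suppose that
\begin{equation}\label{eq:regime}
M\to\infty\qquad\text{and}\qquad Mh^2(Q,F)=o(h^2(F,G)).
\end{equation}
Put $\delta=(\log M)^{-1/2}$, and let $t^*$ maximize $D_t(F,G)$ on $[\delta,1-\delta]$. Concavity gives $D_{(1-2\delta)s+\delta}\ge(1-2\delta)D_s$ for all $s\in(0,1)$. Hence $D_{t^*}\ge(1-2\delta)\CH(F,G)$. Since $M^{-\delta}\to0$, the right side of \eqref{eq:test} at $t^*$ is $-(1-o(1))\CH(F,G)$.

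\subsection{Proof of Proposition~\ref{prop:cont}}

Let $M\to\infty$ so slowly that $M(h^2(F,F')+h^2(G,G'))=o(h^2(F,G))$. Take $t=t^*$ and $\phi_e$ as above. By the weighted AM--GM inequality,
\[
(F'_e)^{1-t}(G'_e)^t\le(1-t)F'_e\phi_e^t+tG'_e\phi_e^{-(1-t)}.
\]
Integrate, subtract $1$, and sum over $e$. Bound the first sum by \eqref{eq:test} with $Q=F'$. Bound the second by \eqref{eq:test} with $(Q,F,G,t)$ replaced by $(G',G,F,1-t)$. This gives $D_t(F',G')\ge(1-o(1))\CH(F,G)$. Since $h(F',G')=(1+o(1))h(F,G)$, the reverse inequality follows by symmetry. \qed

\subsection{Proof of Proposition~\ref{prop:select}}

Write $h_F=h(F,\mathbf P)$. We first show that, summing over all candidates,
\begin{equation}\label{eq:entropy}
\sum_F\exp(-h_F^2/16)\le\exp(C'(n+L)).
\end{equation}
Fix $\tau$ and one of its blocks of pairs. The block has at least $cn^2$ pairs. Let $x\in\mathbb R^L$ be the average of $\sqrt{\mathbf P_e}$ over them. Suppose the block receives the element of $\mathcal N$ that arises from the integer vector $z$. By convexity and \eqref{eq:round}, its contribution to $h_F^2$ is at least
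\[
cn^2\big\|z/\|z\|-x\big\|^2\ge\tfrac c2\|z-nx\|^2-cL.
\]
The sum of $\exp(-c\|z-nx\|^2/32)$ over $z\in\mathbb Z^L$ factorizes over coordinates and is at most $C^L$. There are at most $K^2$ blocks and $K^n$ clusterings, which proves \eqref{eq:entropy}.

Put $y=2C'(n+L)+2n$. Call an ordered pair $(F,G)$ \emph{distant} if $h^2(F,G)\ge(8C_0+2)h_F^2+8y$. We always have $h^2(F,G)\ge h_G^2/2-h_F^2$. Averaging these two bounds and using \eqref{eq:crude}, we find for a distant pair that
\[
\PP(G\text{ beats }F)\le\exp(-y-h_F^2/16-h_G^2/16).
\]
By \eqref{eq:entropy}, with probability at least $1-e^{-2n}$ this happens for no distant pair. On that event, $\rad(F)^2\le(8C_0+2)h_F^2+8y$ for every member $F$ of every list. Now apply \eqref{eq:rad} and the triangle inequality. \qed

\subsection{Proof of Proposition~\ref{prop:refine}}

Fix $u$, and condition on a value of $(\tau_u,\hat P^u)$ for which $\mathcal G_u$ holds. All bounds below are uniform in $u$ and in this value. Restrict the profiles to $[n]\setminus\{u\}$. Distinct profiles then satisfy $h^2\ge\CH\ge D-1$. Each pair belongs to two rows and each diagonal term is at most $2$, so
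\begin{equation}\label{eq:rows}
\sum_{v\ne u}h^2(T_{\tau_u(v)},\mathsf P_{\sigma_0(v)})\le Cn\kappa.
\end{equation}
Averaging over community $a$ gives an index $\pi_u(a)$ with $h^2(T_{\pi_u(a)},\mathsf P_a)\le C\kappa$. Since $\kappa=o(D)$, the map $\pi_u$ is injective, and hence a permutation. Also $\hat\Delta\ge(1-o(1))D$. A node with $\tau_u(v)\ne\pi_u(\sigma_0(v))$ contributes at least $D/2$ to \eqref{eq:rows}, so there are $o(n)$ such nodes.

Let $a=\sigma_0(u)$. Row $u$ of the network is independent of the conditioning and has laws $\mathsf P_a$. The refinement level satisfies $M\to\infty$ and $M\kappa=\hat\Delta/M$. Thus \eqref{eq:regime} holds with $Q=\mathsf P_a$, $F=T_{\pi_u(a)}$ and $G=T_{\pi_u(b)}$, for each $b\ne a$. By Lemma~\ref{lem:test} and Proposition~\ref{prop:cont}, $G$ beats $F$ with probability at most $\exp(-(1-o(1))D)$. If this happens for no $b$, then $\rad(F)=0$, and \eqref{eq:rad} gives $k_u=\pi_u(a)$.

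Suppose that $\mathcal G$ holds and $k_u=\pi_u(\sigma_0(u))$. Then $\{v:\tau_u(v)=k_u\}$ differs from the community of $u$ in $o(n)$ nodes. The consensus step therefore returns $\pi_1(\sigma_0(u))$. Hence
\[
\E[l(\hat\sigma,\sigma_0)\one_{\mathcal G}]\le\frac1n\sum_u\PP\big(\mathcal G_u,\ k_u\ne\pi_u(\sigma_0(u))\big)\le K\exp(-(1-o(1))D),
\]
and the factor $K$ is absorbed because $D\to\infty$. \qed

\section{Proof of Proposition~\ref{prop:list}}

Write $\sigma=\sigma_0$ and $q=\log^2n$. Each batch contains at least $cn$ nodes of every community w.o.p., and we condition on such batches. All $o(\cdot)$ terms below are deterministic.

\subsection{Scales and groupings}

Put $\Delta_{ab}=n\sum_kH^2(P_{ak},P_{bk})$. Then $\sqrt\Delta$ is a metric on $[K]$, and $D\le\Delta_{ab}\le2Kn$ for $a\ne b$. The symmetry of $P$ gives
\begin{equation}\label{eq:tri}
nH^2(P_{ab},P_{a'b'})\le2\Delta_{aa'}+2\Delta_{bb'}.
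\end{equation}

It suffices to show that every subsequence has a further subsequence along which the proposition holds, with a final constant depending only on $K$ and $\beta$. We may therefore assume that all ratios of the numbers $\Delta_{ab}$, $a\ne b$, converge in $[0,\infty]$. Choose $R_1\gg\dots\gg R_{j^*}$ among these numbers so that each of them has the order of exactly one $R_j$. Note that $R_j\gg\sqrt L\ge1$.

Write $a\sim_jb$ if $\Delta_{ab}=o(R_j)$, and let $\sim_0$ relate all pairs. These are equivalence relations. Each strictly refines the previous one, and $\sim_{j^*}$ is equality, so $j^*<K$. Moreover, $a\sim_{j-1}b$ implies $\Delta_{ab}=O(R_j)$.

A \emph{level-$j$ grouping} is a grouping $g$ of a union of batches whose groups are indexed by the classes of $\sim_j$. Let $\tilde\sigma(u)$ minimize $\Delta_{\sigma(u)a}$ over $a\in g(u)$, and let $\Delta_u$ be the minimum. Call $u$ \emph{misplaced} if $\Delta_u>0$. In that case $j\ge1$, $\Delta_u\ge cR_j$ and $\Delta_u\ge D\ge\sqrt L$. We call $g$
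\[
\text{\emph{rough} if }\sum_u\Delta_u=o(nR_j),\qquad\text{\emph{sharp} if }\max_u\Delta_u\le q\ \text{ and }\sum_u\Delta_u^5\le n.
\]
Either property implies that $o(n)$ nodes are misplaced. We show that Transfer turns a rough grouping into a sharp one, and that Split turns a sharp grouping into a rough one at the next level. In each lemma the input grouping is nonrandom.

\subsection{Histograms and Transfer}

\begin{lemma}\label{lem:hist}
Let $g$ be a level-$j$ grouping with $o(n)$ misplaced nodes, and put
\[
\eta=\max_{a\sim_jb}\Delta_{ab}+\frac1n\sum_u\Delta_u+\sqrt L.
\]
Then w.o.p., for all classes $s,s'$, all $a\in s$ and $b\in s'$, and all labels $l$,
\[
nH^2(\hat P_{ss'},P_{ab})\le C\eta,\qquad P_{ab}(l)\le C\Big(\hat P_{ss'}(l)+\frac1{n\sqrt L}\Big),
\]
where $C$ depends only on $K$ and $\beta$.
\end{lemma}

\begin{proof}
The histogram $\hat p=\hat P_{ss'}$ averages at least $cn^2$ independent observations. Let $\bar p$ be its mean. By Bernstein's inequality, w.o.p.\ $|\hat p_l-\bar p_l|\le C(\sqrt{\bar p_lq}/n+q/n^2)$ for all $l$. Treating the cases $\bar p_l\ge q/n^2$ and $\bar p_l<q/n^2$ separately gives
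\begin{equation}\label{eq:cell}
(\sqrt{\hat p_l}-\sqrt{\bar p_l})^2\le Cq/n^2\le C/(n\sqrt L).
\end{equation}
Thus $nH^2(\hat p,\bar p)\le C\sqrt L$. Convexity of $H^2$, \eqref{eq:tri} and the triangle inequality for $\sqrt\Delta$ give $nH^2(\bar p,P_{ab})\le C\eta$. This proves the first bound. A constant fraction of the observations have law $P_{ab}$, so $P_{ab}(l)\le C\bar p_l$. The second bound now follows from \eqref{eq:cell}.
\end{proof}

\begin{lemma}\label{lem:transfer}
Given a rough level-$j$ grouping of a batch $U$, Transfer returns a sharp level-$j$ grouping w.o.p.
\end{lemma}

\begin{proof}
Condition on the pairs inside $U$, and assume the conclusion of Lemma~\ref{lem:hist}, where now $\eta=o(R_j)$. Restrict the profiles to $U$. For $a\in s$, compare $\hat P_{s\,g(v)}$ with $P_{a\sigma(v)}$ through $P_{a\tilde\sigma(v)}$. This gives $h^2(T_s,\mathsf P_a)=o(R_j)$. For $b\in s'\ne s$ we have $h^2(\mathsf P_a,\mathsf P_b)\asymp\Delta_{ab}\ge cR_j$, and so $h^2(T_s,T_{s'})\asymp\Delta_{ab}$.

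Suppose a node of community $a$ is assigned to $s'$. By \eqref{eq:rad}, $T_s$ is then beaten by a template at distance at least $h(T_s,T_{s'})$. By \eqref{eq:crude}, this has probability at most $K\exp(-c\Delta_{ab})$. The new variables $\Delta_u$ are therefore independent, take values in $\{0\}\cup[D,\infty)$, and satisfy $\PP(\Delta_u\ge x)\le Ce^{-cx}$. It follows that $\max_u\Delta_u\le q$ w.o.p.\ and $\max_u\E\Delta_u^5\to0$. Hoeffding's inequality for $\sum_u\min(\Delta_u,q)^5$ completes the proof.
\end{proof}

\subsection{A bound on random bilinear forms}

Let $U,W$ be disjoint sets of nodes, and index coordinates by $i=(v,l)\in W\times[L]$. For $u\in U$, put $X_{ui}=\one\{A_{uv}=l\}$, $p_u=\E X_u$ and $Z_u=X_u-p_u$. Fix numbers $\lambda_i\ge\sum_up_{ui}$, and write $\|f\|_\lambda^2=\sum_i\lambda_if_i^2$. Let $\xi=\sum_u\varepsilon_uZ_u$, where the $\varepsilon_u$ are independent random signs. The variable $\ip{Z_u}f$ is the centered sum of the independent terms $f_{(v,A_{uv})}$, $v\in W$. Hence
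\begin{equation}\label{eq:var}
\E\ip\xi f^2=\sum_u\E\ip{Z_u}f^2\le\|f\|_\lambda^2.
\end{equation}

\begin{lemma}\label{lem:process}
Let $\mathcal F$ be a fixed compact set of vectors with $\mathcal F=-\mathcal F$. With probability at least $1-e^{-q}$,
\begin{equation}\label{eq:process}
\sup_{\mathcal F}\sum_u|\ip{Z_u}f|\le C\Big(\sup_{\mathcal F}\sum_u\E|\ip{Z_u}f|+\E\sup_{\mathcal F}\ip\xi f+\sqrt q\sup_{\mathcal F}\|f\|_\lambda+q\sup_{\mathcal F}\|f\|_\infty\Big).
\end{equation}
For a fixed matrix $Y$ with at most $n$ rows, let $N(Y)$ and $N_\infty(Y)$ be the maxima of $\|Y^\top y\|_\lambda$ and $\|Y^\top y\|_\infty$ over sign vectors $y$. With probability at least $1-e^{-q}$,
\begin{equation}\label{eq:bilinear}
\cut{ZY^\top}\le C\big(\sqrt n\,N(Y)+qN_\infty(Y)\big).
\end{equation}
\end{lemma}

\begin{proof}
Call the left side of \eqref{eq:process} $\Xi$. Symmetrization over the independent rows $Z_u$, followed by the contraction principle for $x\mapsto|x|$ \cite[Lemma 6.3 and Theorem 4.12]{LT}, gives
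\[
\E\Xi\le\sup_{\mathcal F}\sum_u\E|\ip{Z_u}f|+4\,\E\sup_{\mathcal F}\ip\xi f.
\]
We use the following form of Talagrand's inequality \cite{KR}. Let $\Xi$ be a countable supremum of sums of centered functions of independent variables. If every term is bounded in absolute value by $b$ and every sum has variance at most $V$, then $\Xi\le2\E\Xi+C(\sqrt{Vq}+bq)$ with probability at least $1-e^{-q}$.

Here $\Xi$ is the supremum of $\sum_{u,v}x_u(f_{(v,A_{uv})}-\E f_{(v,A_{uv})})$ over sign vectors $x$ and a countable dense set of $f$. We may take $b=2\sup\|f\|_\infty$ and $V=\sup\|f\|_\lambda^2$. This proves \eqref{eq:process}.

For \eqref{eq:bilinear}, take $\mathcal F=\{Y^\top y\}$. By \eqref{eq:var} and Cauchy--Schwarz, the first term of \eqref{eq:process} is at most $\sqrt n\,N(Y)$. In terms of the rows $Y_k$, the second term is
\[
\sum_k\E|\ip\xi{Y_k}|\le\Big(n\sum_k\|Y_k\|_\lambda^2\Big)^{1/2}\le\sqrt n\,N(Y),
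\]
because $\sum_k\|Y_k\|_\lambda^2$ is the average of $\|Y^\top y\|_\lambda^2$ over all $y$.
\end{proof}

\subsection{Analysis of Split}

\begin{lemma}\label{lem:split}
Given a sharp level-$(j-1)$ grouping of three batches, w.o.p.\ some choices of radii and centers make Split return a rough level-$j$ grouping.
\end{lemma}

\begin{proof}
Put $R=R_j$ and fix a class $s$ of $\sim_{j-1}$. Let $U,U'$ now denote the nodes of the first two batches that lie in group $s$. Condition on the pairs inside $W$, and assume the conclusion of Lemma~\ref{lem:hist}, where now $\eta=O(R)$. Operations on vectors indexed by $i=(v,l)$ are coordinatewise. Recall that $1/m_i\le n\sqrt L$.

\emph{Step 1: the signal.} For $a\in s$, put $p^a_i=P_{a\tilde\sigma(v)}(l)$ and $\mu_a=(p^a-m)/\sqrt m$. The constant added to the histograms has total mass at most $\sqrt L$ over all $i$. Lemma~\ref{lem:hist} therefore gives
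\begin{equation}\label{eq:ref}
p^a_i\le Cm_i,\qquad\|\sqrt{p^a}-\sqrt m\|^2\le CR.
\end{equation}
For $a,b\in s$, we also have $\|\sqrt{p^a}-\sqrt{p^b}\|^2\asymp\Delta_{ab}$. Hence $\|\mu_a\|^2\le CR$ and $\|\mu_a-\mu_b\|^2\le C\Delta_{ab}$.

For $x,y\ge0$, $z>0$ and $0<\theta\le1/2$,
\[
(x-y)^2\le\frac{(x^2-y^2)^2}{\theta^2z^2}+4\theta^2(x-z)^2.
\]
Indeed, the first term suffices if $x+y\ge\theta z$, and the second suffices otherwise. Summing over $i$ gives $c\Delta_{ab}\le\theta^{-2}\|\mu_a-\mu_b\|^2+C\theta^2R$. Taking $\theta$ to be a small constant, we conclude that
\begin{equation}\label{eq:sep}
\|\mu_a-\mu_b\|^2\ge cR\ \text{ if }a\not\sim_jb,\qquad\|\mu_a-\mu_b\|^2=o(R)\ \text{ if }a\sim_jb.
\end{equation}
Define $\Gamma_{uu'}=\ip{\mu_{\tilde\sigma(u)}}{\mu_{\tilde\sigma(u')}}$.

\emph{Step 2: misplaced nodes.} For $u\in U\cup U'$, define $X_u,p_u,Z_u$ as before. Put
\[
x_u=(p_u-m)/\sqrt m,\qquad d_u=\big(\sqrt{p_u}-\sqrt{p^{\tilde\sigma(u)}}\big)^2.
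\]
By \eqref{eq:tri} and \eqref{eq:ref},
\[
\sum_ld_{u,(v,l)}\le2(\Delta_u+\Delta_v)/n,\qquad p_{ui}\le Cm_i+2d_{ui}.
\]
Let $w$ range over the three batches. Every nonzero $\Delta_w$ is at least $\sqrt L$, so sharpness gives
\begin{equation}\label{eq:bias}
\sum_u\|x_u-\mu_{\tilde\sigma(u)}\|^2\le C\sum_{u,i}\big(d_{ui}+n\sqrt L\,d_{ui}^2\big)\le C\sum_w\big(\Delta_w+\sqrt L\,\Delta_w^2\big)\le Cn.
\end{equation}
In particular, $\sum_u\|x_u\|^2\le CnR$.

Put $\lambda_i=\sum_up_{ui}$, $d_i=\sum_ud_{ui}$ and $\bar\Delta=n^{-1}\sum_u\Delta_u$, with sums over $U\cup U'$. Then $\lambda_i\le C_1nm_i+2d_i$ for some $C_1\ge1$, and $\sum_ld_{(v,l)}\le2(\Delta_v+\bar\Delta)\le4q$. Call $i$ \emph{heavy} if $\lambda_i>2C_1nm_i$, and \emph{light} otherwise. A heavy coordinate satisfies $L^{-1/2}\le\lambda_i\le4d_i$. By Jensen's inequality and sharpness,
\begin{equation}\label{eq:heavy}
\sum_{i\text{ heavy}}\frac{\lambda_i^3}{m_i^2}\le Cn^2L\sum_w\Delta_w^3\le Cn^3,\qquad\max_i\frac{\lambda_i}{m_i}\le Cnq\sqrt L.
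\end{equation}

\emph{Step 3: the noise.} Put $Y_u=(X_u-m)/m$ and $\bar Y_u=\E Y_u$. Then
\begin{equation}\label{eq:decomp}
\Theta_{uu'}=\ip{Z_u}{Y_{u'}}+\ip{\bar Y_u}{Z_{u'}}+\ip{x_u}{x_{u'}}.
\end{equation}
Write $Z,\bar Y$ for the matrices with rows in $U$, and $Z',Y',\bar Y'$ for those with rows in $U'$. Use Cauchy--Schwarz on the light coordinates and $\sum_u|p_{ui}-m_i|\le2\lambda_i$ on the heavy ones. This gives
\[
N(\bar Y)^2\le\sum_i\frac{\lambda_i}{m_i^2}\Big(\sum_u|p_{ui}-m_i|\Big)^2\le Cn^2\sum_u\|x_u\|^2+4\sum_{i\text{ heavy}}\frac{\lambda_i^3}{m_i^2}\le Cn^3R.
\]
The same bound holds for $\bar Y'$.

By duality, $N(Y'-\bar Y')=\sup_{\mathcal F}\sum_{u'\in U'}|\ip{Z_{u'}}f|$ with $\mathcal F=\{z\sqrt\lambda/m:\|z\|\le1\}$. We bound the four terms of \eqref{eq:process} using \eqref{eq:var} and \eqref{eq:heavy}.
\begin{itemize}
\item In the first term, the light part of $f$ contributes at most $\sqrt n\cdot2C_1n$. The heavy part contributes at most $2\sum_{i\text{ heavy}}\lambda_i|f_i|$, which is at most $Cn^{3/2}$ by Cauchy--Schwarz.
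\item The second term is at most $(\sum_i\lambda_i^2/m_i^2)^{1/2}$. The light coordinates contribute at most $Cn^3L$ to this sum, and the heavy ones at most $Cn^3\sqrt L$.
\item The third and fourth terms are at most $\sqrt q\max_i\lambda_i/m_i$ and $q\max_i\sqrt{\lambda_i}/m_i$. Each is at most $Cq^{3/2}n\sqrt L$.
\end{itemize}
Thus $N(Y')\le Cn^{3/2}(\sqrt R+\sqrt L)$ w.o.p. By Bernstein's inequality, w.o.p.\ $\sum_{u'}X_{u'i}\le2\lambda_i+Cq$ for all $i$. Hence $N_\infty(Y')$ and $N_\infty(\bar Y)$ are at most $Cnq\sqrt L$.

The matrices $Z$ and $Y'$ are independent. We may therefore apply \eqref{eq:bilinear} to $ZY'^\top$, conditionally on $Y'$, and also to $Z'\bar Y^\top$. For the last term of \eqref{eq:decomp}, Cauchy--Schwarz and \eqref{eq:bias} give $\sum_{u,u'}|\ip{x_u}{x_{u'}}-\Gamma_{uu'}|\le Cn^2\sqrt R$. Altogether, w.o.p.,
\[
\cut{\Theta-\Gamma}\le Cn^2(\sqrt R+\sqrt L)=o(n^2R).
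\]

\emph{Step 4: the centers.} Choose $r$ with $\max_a\|\mu_a\|^2\le r\le CR$, so that $\Gamma\in\mathcal M_r$. Grothendieck's inequality (see \cite[Theorem 3.1]{GV}) states that $|\ip E{\Gamma'}|\le2r\cut E$ for all matrices $E$ and all $\Gamma'\in\mathcal M_r$. By the definition of $\hat\Gamma$,
\begin{equation}\label{eq:frob}
\|\hat\Gamma-\Gamma\|_F^2\le2\ip{\Theta-\Gamma}{\hat\Gamma-\Gamma}+1=o(n^2R^2).
\end{equation}
Row $u$ of $\Gamma$ is $\gamma_{\tilde\sigma(u)}$, where $\gamma_a=(\ip{\mu_a}{\mu_{\tilde\sigma(u')}})_{u'}$. Every $a\in s$ equals $\tilde\sigma(u')$ for at least $cn$ nodes $u'$. Also, $\ip{\mu_a-\mu_b}{\mu_a}$ and $\ip{\mu_a-\mu_b}{\mu_b}$ differ by $\|\mu_a-\mu_b\|^2$. Hence
\[
cn\|\mu_a-\mu_b\|^4\le\|\gamma_a-\gamma_b\|^2\le CnR\|\mu_a-\mu_b\|^2.
\]
By \eqref{eq:sep}, the middle quantity is $o(nR^2)$ if $a\sim_jb$, and at least $cnR^2$ otherwise.

By \eqref{eq:frob}, all but $o(n)$ nodes satisfy $\|\hat\Gamma_u-\gamma_{\tilde\sigma(u)}\|^2=o(nR^2)$. For each class of $\sim_j$ inside $s$, choose as center one such node with $\tilde\sigma(u)$ in that class. All but $o(n)$ nodes then join the class of $\tilde\sigma(u)$, and for them $\Delta_u$ does not increase. For the others, the new value is at most $2\Delta_u+CR$. Summing over all groups $s$, the new total is at most $2n+o(nR)=o(nR)$.
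\end{proof}

\subsection{Completion of the proof}

The initial grouping has level $0$ and is sharp. Within the pass that groups $V$, successive subroutines read disjoint sets of pairs. We may therefore apply Lemmas \ref{lem:split} and \ref{lem:transfer} alternately, each time conditioning on all pairs read so far. It follows that w.o.p.\ some choices produce a sharp level-$j^*$ grouping of $V$. These choices do not depend on the pairs inside $V$, so Lemma~\ref{lem:hist} applies on $V$ with $\eta\le1+\sqrt L$. By the same argument and a union bound, the second pass gives a sharp level-$j^*$ grouping of $V^c$.

With the correct matching we obtain $\tau=\tilde\sigma$. It differs from $\sigma$ in $o(n)$ nodes, so it lies in $\mathcal C(4\beta,K)$. By Lemma~\ref{lem:hist}, \eqref{eq:tri} and \eqref{eq:round}, the resulting candidate satisfies
\[
h^2(F,\mathbf P)\le C\Big(n\sqrt L+\sum_u\Delta_u+L\Big)\le Cn\sqrt L,
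\]
with $C$ depending only on $K$ and $\beta$. \qed

\section{Proofs of the lower bounds}

\subsection{Two lemmas}

\begin{lemma}\label{lem:local}
For large $n$, there are disjoint sets $E_0,E_1$ of clusterings such that, for every $P$ and every equivariant $\hat\sigma$,
\[
\PP_{\sigma_i,P}(\hat\sigma\notin E_i)\le4\beta^2K^2\,\E_{\sigma_i,P}\,l(\hat\sigma,\sigma_i),\qquad i=0,1.
\]
\end{lemma}

\begin{proof}
Let $E_i(v)$ be the set of $\tau$ for which some $\pi\in S_K$ satisfies $d_H(\pi\circ\tau,\sigma_i)\le n/(4\beta K)$ and $\pi(\tau(v))=\sigma_i(v)$. Put $E_i=E_i(w)$. Suppose $\tau\in E_0\cap E_1$, with permutations $\pi_0,\pi_1$. Every community of $\sigma_0$ then contains a node at which $\pi_0\circ\tau$ and $\pi_1\circ\tau$ both agree with $\sigma_0$. This forces $\pi_0=\pi_1$, which is impossible at $w$.

The number of $v$ with $\hat\sigma\notin E_i(v)$ is at most $4\beta Kn\,l(\hat\sigma,\sigma_i)$. This is trivial if the loss exceeds $1/(4\beta K)$, and otherwise it follows by using an optimal permutation. By equivariance, $\PP_{\sigma_i,P}(\hat\sigma\notin E_i(v))$ is the same for all $v$ in the $\sigma_i$-community of $w$. That community has at least $n/(\beta K)$ nodes, and the bound follows.
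\end{proof}

The variance estimate in the next proof extends the one used at $t=1/2$ in \cite{ADL}.

\begin{lemma}\label{lem:tilt}
Suppose $\max_eH^2(F_e,G_e)\le\eta\le1/2$. Let $0<\delta<1/2$ and $x=\CH(F,G)$. Every test between $\bigotimes_eF_e$ and $\bigotimes_eG_e$ has error probabilities whose sum is at least
\[
\Psi(x)=\exp\Big(-\frac{x}{(1-\delta)(1-\eta)}-\frac{2\sqrt x}\delta\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:chh}, $\int F_e^{1-t}G_e^t\ge1-\eta$. The function $\Lambda(t)=\sum_e\log\int F_e^{1-t}G_e^t$ is therefore smooth and convex on $(0,1)$, with $-x/(1-\eta)\le\Lambda\le0$. Let $t$ minimize it on $[\delta,1-\delta]$. Under the product law with factors proportional to $F_e^{1-t}G_e^t$, the statistic $\Sigma=\sum_e\log(G_e/F_e)$ has mean $\Lambda'(t)$.

For $0<y\le1$ we have $y\log^2y\le(1-y)^2$. Applying this to $y^\delta$ gives $y^\delta\log^2y\le\delta^{-2}(1-\sqrt y)^2$. Hence $f^{1-t}g^t\log^2(g/f)\le\delta^{-2}(\sqrt f-\sqrt g)^2$ for all $f,g>0$. It follows that $\mathrm{Var}\,\Sigma\le2h^2(F,G)/\delta^2\le4x/\delta^2$.

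Put $\chi(y)=\max\{ty,(t-1)y\}$, which is $1$-Lipschitz. The sum of the errors is at least the integral of the smaller of the two product densities. By Jensen's inequality, this integral is
\[
e^{\Lambda(t)}\,\E e^{-\chi(\Sigma)}\ge\exp\big(\Lambda(t)-\chi(\Lambda'(t))-2\sqrt x/\delta\big).
\]
If $\Lambda'(t)>0$, then $t=\delta$, and convexity gives $\Lambda(t)+(1-\delta)\Lambda'(t)\le0$. Thus $\chi(\Lambda'(t))\le\delta|\Lambda(t)|/(1-\delta)$. The same bound holds by symmetry if $\Lambda'(t)<0$, and trivially if $\Lambda'(t)=0$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}

The laws under $\sigma_0$ and $\sigma_1$ differ only in row $w$. There they are given by the restrictions of $\mathsf P_a$ and $\mathsf P_b$, whose divergence is at most $D$. By \eqref{eq:chh}, $H^2(P_{ak},P_{bk})\le2\beta KD/n=o(1)$ for every $k$. Apply Lemma~\ref{lem:tilt} with $\delta=D^{-1/4}$ to the test $\one\{\hat\sigma\notin E_0\}$, and then use Lemma~\ref{lem:local}. \qed

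\subsection{Proof of Theorem~\ref{thm:price}}

Put $\rho=e^{-I/2}$, and draw $\omega$ uniformly. By Lemma~\ref{lem:local}, it suffices to bound the sum of the errors of a test between $\sigma_0$ and $\sigma_1$ under this prior. Let $\mathcal E$ be the set of pairs joining $w$ to the other nodes of communities $a$ and $b$. Let $j(e)$ be the index of the interval containing $A_e$. Since $\int\psi=0$, these indices are independent, uniform, and independent of $\omega$.

Reveal all the indices $j(e)$ and all the weights outside $\mathcal E$. Also reveal $\omega_j$ for each interval that contains two or more weights from $\mathcal E$. The joint law of $\omega$ and this information is the same under both hypotheses. Given the information, the $\omega_j$ are independent, with means $\theta_j$, say. The positions of the weights $A_e$, $e\in\mathcal E$, within their intervals are then independent too. They have densities $1\pm\epsilon\theta_{j(e)}\psi$, and every sign reverses between the two hypotheses.

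By the symmetry of $\psi$ and the convexity of $y\mapsto1-\sqrt{1-y}$, the conditional divergence is
\[
x=\sum_{e\in\mathcal E}\int\Big(1-\sqrt{1-\theta_{j(e)}^2\epsilon^2\psi^2}\Big)\le(1-\rho)\sum_{e\in\mathcal E}\theta_{j(e)}^2.
\]

To bound its mean, first condition on the indices alone. Consider an interval $j$ for which $\omega_j$ is not revealed, and suppose it contains $N_j$ weights from outside $\mathcal E$. Let $f_\pm$ be their joint density given $\omega_j=\pm1$. Then $\theta_j=(f_+-f_-)/(f_++f_-)$, so
\[
\E\sqrt{1-\theta_j^2}=\int\sqrt{f_+f_-}=\rho^{N_j},\qquad\text{and hence}\qquad\E\theta_j^2\le1-\rho^{2N_j}.
\]
Now average over the indices. For $e\in\mathcal E$, the sign $\omega_{j(e)}$ is revealed with probability at most $n/J$, and $\E N_{j(e)}\le n^2/(2J)$. Jensen's inequality gives $\E\theta_{j(e)}^2\le n/J+1-\rho^{n^2/J}$. Since $|\mathcal E|(1-\rho)\le D$, we obtain $\E x\le B$.

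Apply Lemma~\ref{lem:tilt} conditionally, with $\eta=2\epsilon^2$. The function $\Psi$ is convex and decreasing, so the sum of the errors is at least $\Psi(B)$. Take $\delta=B^{-1/4}$ if $B\to\infty$, and $\delta=1/4$ if $B$ is bounded. \qed

\subsection{Proof of Proposition~\ref{prop:lowdeg}}

Encode the clustering by signs $x_u$. The likelihood ratio is
\[
\frac{d\PP}{d\mathbb Q}=\sum_{\mathcal T}g_{\mathcal T},\qquad g_{\mathcal T}=\E_{x,\omega}\prod_{uv\in\mathcal T}\epsilon x_ux_v\psi_\omega(A_{uv}),
\]
where $\mathcal T$ ranges over sets of pairs. In $L^2(\mathbb Q)$, $g_{\mathcal T}$ is orthogonal to every function that does not depend on some weight in $\mathcal T$. By Cauchy--Schwarz, it suffices to show that $\sum_{1\le|\mathcal T|\le k}\|g_{\mathcal T}\|^2\to0$.

Put $\gamma=\epsilon^2\int\psi^2\le2(1-e^{-I/2})\le I$. Let $z_u$ and $\zeta_j$ be independent random signs, representing the products of two independent copies of $x_u$ and $\omega_j$. Then
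\[
\sum_{|\mathcal T|=d}\|g_{\mathcal T}\|^2=\gamma^d\,\E\Big(\frac1J\sum_j\zeta_j\Big)^d\sum_{|\mathcal T|=d}\E\prod_{uv\in\mathcal T}z_uz_v.
\]
Monomials in random signs have nonnegative means, and the moments of a sum of signs are at most the Gaussian ones. The first expectation thus lies in $[0,(d/J)^{d/2}]$. The last sum is at most $\E(\sum_uz_u)^{2d}/(2^dd!)\le n^d$. The total is therefore at most $\sum_{d\ge1}(nI\sqrt{k/J})^d=o(1)$. \qed

\end{document}
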